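\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{de}[lem]{Definition}

\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pal}{\operatorname{Pal}}

\begin{document}
\title{The complexity of uniformly recurrent words with finite defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{defect, rich words, factor complexity, palindromic complexity, uniform recurrence}
\subjclass[2020]{68R15, 37B10}

\begin{abstract}
We determine how fast the factor complexity of a uniformly recurrent word with finite palindromic defect can grow. It is always $o(n^3)$, and the palindromic complexity is $o(n^2)$. Conversely, every function $f(n)=o(n^3)$ such that $f(n)/n$ is non-decreasing and $f(n)/n^3$ is non-increasing is, up to constant factors, the complexity of a binary uniformly recurrent rich word. The upper bound follows from a rigidity theorem: if the complexity of a recurrent rich word is not $o(n^3)$, then its subshift contains uncountably many minimal subshifts.
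\end{abstract}
\maketitle

\section{Introduction}

A word of length $n$ has at most $n+1$ palindromic factors \cite{DJP}. The number by which it misses this bound is its defect \cite{BHNR}, and words with defect zero are called rich \cite{GJWZ}. Balkov\'a, Pelantov\'a and Starosta \cite{BPS} proved that a uniformly recurrent word has finite defect exactly when its factor complexity $\CC$ and its palindromic complexity $\PP$ satisfy
\begin{equation}\label{eq:PC}
\PP(n)+\PP(n+1)=\CC(n+1)-\CC(n)+2
\end{equation}
for all large $n$. This relation ties the two functions together, but it does not say which functions can occur. The classical examples, such as episturmian words and codings of symmetric interval exchanges, have at most linear complexity. For general rich words, Rukavicka \cite{Ru} gave quasi-polynomial upper bounds, and Gabri\'c \cite{Ga} recently improved them to $\PP(n)=O(n^2)$ and $\CC(n)=O(n^3)$.

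We find the exact range of growth for the words studied in \cite{BPS}.

\begin{thm}\label{main}
\begin{enumerate}
\item[1.] Every uniformly recurrent word with finite defect, over any finite alphabet, satisfies $\CC(n)=o(n^3)$ and $\PP(n)=o(n^2)$.
\item[2.] Let $f$ be a positive function such that $f(n)/n$ is non-decreasing and $f(n)/n^3$ is non-increasing and tends to $0$. Then there is a binary uniformly recurrent rich word with uniform factor frequencies such that $\CC(n)\asymp f(n)$.
\end{enumerate}
\end{thm}

Thus $n^\alpha$ occurs for every $\alpha\in[1,3)$, and so does $n^3/\log\log n$, whereas $n^3$ does not.

Section 2 collects notation and known facts. In Section 3 we arrange palindromes in a binary tree and give each of them a mass, which can only decrease along the tree. A mass of this kind is the basis of the cubic bound in \cite[Lemma 9]{Ga}. Our version is conserved precisely by the steps that generate Sturmian words. Section 4 contains the main argument: if some mass survives forever, then most of it avoids a fixed factor forever. This gives Theorem~\ref{rigid} and the first part of Theorem~\ref{main}. The second part is proved in Section 5. There we combine a joining operation from \cite{Ga} with morphisms of the class $P_{ret}$ from \cite{BPS}. Section 6 contains comments and open questions.

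\section{Preliminaries}

Alphabets are finite. We write $\overline w$ for the reversal of a word $w$, and $w^{(+)}$ for the shortest palindrome with prefix $w$. The set of factors of an infinite word $\uu$ is $\LL(\uu)$. Among its elements of length $n$, there are $\CC(n)$ words in total and $\PP(n)$ palindromes. The defect of $\uu$ is the supremum of the defects of its factors.

A \emph{complete return word} of $w$ is a factor which contains $w$ exactly twice, as a prefix and as a suffix. A factor is \emph{left special} if it can be preceded by two different letters. A word $\uu$ is \emph{uniformly recurrent} if each factor occurs with bounded gaps. It has \emph{uniform factor frequencies} if, for each $z$, the number of occurrences of $z$ in a factor of length $n$, divided by $n$, converges uniformly as $n\to\infty$.

The \emph{subshift} of $\uu$ is the set of infinite words whose factors all lie in $\LL(\uu)$. Every subshift contains a minimal one, and the subshift of a uniformly recurrent word is itself minimal. The notation $F\asymp G$ means that $F/G$ is bounded above and below by positive constants. The letter $C$ denotes positive absolute constants which may change from line to line.

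We use the following known results.

\begin{prop}[\cite{DJP,GJWZ,BDGZ}]\label{known}
A word is rich if and only if all complete return words of its palindromic factors are palindromes. Factors and palindromic closures of rich words are rich. The longest palindromic suffix of a finite rich word occurs in it only once. A recurrent rich word has a language closed under reversal and satisfies \eqref{eq:PC} for all $n$.
\end{prop}

A morphism $\varphi$ is of \emph{class $P_{ret}$} if there is a palindrome $\pi$ such that the words $\varphi(d)\pi$, where $d$ runs over the letters, are distinct palindromes containing $\pi$ exactly twice, as a prefix and as a suffix.

\begin{prop}[{\cite[Section 5]{BPS}}]\label{BPSthm}
The class $P_{ret}$ is closed under composition, and the palindrome of $\varphi\circ\psi$ is $\varphi(\pi_\psi)\pi_\varphi$. Every uniformly recurrent word with finite defect is the image of a uniformly recurrent rich word under a morphism of class $P_{ret}$.
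\end{prop}

For binary words put $\Pal(\epsilon)=\epsilon$ and $\Pal(\omega c)=(\Pal(\omega)c)^{(+)}$. Let $\Delta$ be a binary sequence which is not eventually constant. The words $\Pal(\omega)$, for $\omega$ a prefix of $\Delta$, converge to a characteristic Sturmian word. Its language $\mathcal S_\Delta$ is closed under reversal and has $t+1$ words of each length $t$. Moreover,
\begin{equation}\label{eq:sturm}
0\Pal(\omega)1\in\mathcal S_\Delta\iff \omega\text{ is a prefix of }\Delta .
\end{equation}
See \cite{dL,Lo}.

The next two lemmas are known in various forms \cite{GJWZ,LPS,Ga}. We include the short proofs. In both, $\uu$ is a recurrent rich word.

\begin{lem}\label{ret}
The factor spanned by two consecutive occurrences of words from $\{z,\overline z\}$ is a palindrome. Consequently:
\begin{enumerate}
\item[1.] if $z\ne\overline z$, then the occurrences of $z$ and $\overline z$ alternate;
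\item[2.] if $z=\overline z$, then the letter following an occurrence of $z$ is the letter preceding the next one.
\end{enumerate}
\end{lem}

\begin{proof}
For empty $z$ the factor is a letter. Otherwise, its longest palindromic suffix occurs in it only once, so it is longer than $z$. It therefore begins with $z$ or $\overline z$, and hence it is the whole factor.
\end{proof}

\begin{lem}\label{forest}
If $q$ is not a palindrome, there are no letters $a\neq b$ and $x\ne y$ such that $aqx$, $aqy$, $bqx$, $bqy$ are all factors. If $q$ is a palindrome, then the graph on the alphabet whose edges are the pairs $\{a,b\}$ with $a\ne b$ and $aqb\in\LL(\uu)$ has no cycle.
\end{lem}

\begin{proof}
Identify each word with its reversal, and regard a non-palindromic factor $aqx$ as an edge between $aq$ and $qx$. Consider the first occurrence of this edge in $\uu$, say in the orientation $aqx$. The longest palindromic suffix of the prefix of $\uu$ ending there is shorter than $aqx$, since otherwise $x\overline qa$ would occur earlier. So it is a suffix of $qx$. It has no earlier occurrence, hence neither $qx$ nor its reversal occurs earlier. Thus each edge appears together with a new endpoint, and no edge can close a cycle.
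\end{proof}

\section{A tree of palindromes}

In this section and the next one, $\uu$ is a recurrent rich word. Fix two distinct letters and call them $0$ and $1$. A \emph{node} is a palindrome $r$ such that $0r1\in\LL(\uu)$. Then also $1r0\in\LL(\uu)$.

\begin{lem}\label{tree}
The longest common prefix of two nodes is a node. If a node $r$ is a proper prefix of another node, it is followed there by $0$ or $1$. Conversely, a palindromic prefix of a node which is followed there by $0$ or $1$ is a node.
\end{lem}

\begin{proof}
Every prefix of a node can be preceded by both $0$ and $1$. This gives the last claim. It also gives the second, since any other letter would form a triangle with $0$ and $1$ in the graph of Lemma~\ref{forest}.

If two nodes begin with $qx$ and $qy$, where $x\ne y$, then $0qx$, $0qy$, $1qx$, $1qy$ are factors. By Lemma~\ref{forest}, $q$ is a palindrome and $\{x,y\}=\{0,1\}$. So $q$ is a node.
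\end{proof}

The nodes, ordered by the prefix relation, thus form a tree in which each node has at most two children. We write $r*c$ for the shortest node with prefix $rc$, if it exists. We say that it arises from $r$ by a \emph{step} with letter $c$ and of length $|r*c|-|r|$. The notation $r*\omega$, for $\omega\in\{0,1\}^*$, stands for successive steps.

For a palindrome $r$ and $c\in\{0,1\}$, let $z$ be the longest palindrome such that $zc$ is a prefix of $r$. Put $p_c(r)=|r|-|z|$. If there is no such $z$, put $p_c(r)=|r|+1$. Then $|(rc)^{(+)}|=|r|+p_c(r)$. If $r$ is a node, Lemma~\ref{tree} shows that $z$ is the last ancestor of $r$ at which a step with letter $c$ was taken.

\begin{lem}\label{step}
Let $s$ be a palindrome with prefix $rc$, and let $d=|s|-|r|$. Then $d\ge p_c(r)$. If $d>p_c(r)$ and $z$ exists, then $d\ge p_c(r)+p_c(z)$.
\end{lem}

\begin{proof}
The word $r$ is a prefix and a suffix of $s$. If $d\le|r|$, these two occurrences overlap in a palindrome $z'$ of length $|r|-d$, and $z'c$ is a prefix of $r$. So either $z'=z$ or $|z|-|z'|\ge p_c(z)$. If $d\geq|r|+1$, use $p_c(r)\le |r|+1$ and $p_c(z)\le|z|+1$.
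\end{proof}

A step is \emph{exact} if its length is $p_c(r)$, that is, if $r*c=(rc)^{(+)}$. A step of length $d$ gives
\begin{equation}\label{eq:weights}
p_c(r*c)=d,\qquad p_{1-c}(r*c)=p_{1-c}(r)+d .
\end{equation}

\begin{de}
The \emph{size} and the \emph{mass} of a node $r$ are
\[
h(r)=p_0(r)+p_1(r),\qquad m(r)=\frac1{p_0(r)p_1(r)} .
\]
\end{de}

An exact child $r*c$ has mass $1/(p_c(r)h(r))$, and these two numbers add up to $m(r)$. A child which is not exact has smaller mass. Hence the total mass of pairwise incomparable descendants of $r$ is at most $m(r)$. In particular, the total mass $M_k$ of the nodes of depth $k$ is non-increasing in $k$.

We have $h(r)\le2|r|+2$, and a step of length $d$ increases the size by at least $d$. Therefore all sufficiently long nodes satisfy
\begin{equation}\label{eq:size}
h(r)/3\le|r|\le2h(r).
\end{equation}

\begin{prop}\label{count}
If $M_k\to0$ for every pair of letters, then $\PP(n)=o(n^2)$ and $\CC(n)=o(n^3)$.
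\end{prop}

\begin{proof}
If all steps below a node $r$ were exact, the sizes of $r$ and its descendants would be the numbers $ip_0(r)+jp_1(r)$, with each pair $(i,j)$ of coprime positive integers used once. Other steps only increase the sizes. So at most $H^2m(r)/2$ of these nodes have size at most $H$. The number of nodes of length at most $n$ is therefore at most $2^k+2(n+1)^2M_k$ for every $k$. Thus it is $o(n^2)$.

By Lemma~\ref{ret}, the letters adjacent to a palindrome $q$ form a connected part of the graph in Lemma~\ref{forest}. Hence the number of factors $aqa$ exceeds the number of edges of that graph by at most one. So $\PP(n+2)-\PP(n)$ is at most the number of nodes of length $n$, summed over all pairs of letters. This gives $\PP(n)=o(n^2)$, and \eqref{eq:PC} gives $\CC(n)=o(n^3)$.
\end{proof}

Exact steps produce morphic images of Sturmian words. For a palindrome $r$, define a morphism $\varphi_r$ on $\{0,1\}^*$ by $\varphi_r(c)r=(rc)^{(+)}$. For letters $a,b\in\{0,1\}$ and a binary word $w$, put
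\[
\langle awb\rangle_r=a\,\varphi_r(w)\,r\,b .
\]

\begin{lem}\label{coding}
\begin{enumerate}
\item[1.] The word $\varphi_r(w)r$ contains $r$ exactly $|w|+1$ times. Two consecutive occurrences span a word $(rc)^{(+)}$, and these letters $c$ spell $w$.
\item[2.] The map $x\mapsto\langle x\rangle_r$ commutes with reversal. The word $\langle x\rangle_r$ is a factor of $\langle x'\rangle_r$ if and only if $x$ is a factor of $x'$.
\item[3.] If all steps from $r$ to $r*\omega$ are exact, then $r*\omega=\varphi_r(\Pal(\omega))r$.
\item[4.] Every factor of $\varphi_r(w)r$ of length at most $|r|+1$ is a factor of $(r0)^{(+)}$ or of $(r1)^{(+)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Two overlapping or adjacent occurrences of $r$ span a palindrome. By minimality, $(rc)^{(+)}$ therefore contains $r$ only as a prefix and as a suffix. It begins with $rc$ and ends with $cr$. The word $\varphi_r(w)r$ is obtained by overlapping such words along $r$. This gives 1, 2 and 4.

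It also shows that the palindromic prefixes of $\varphi_r(w)r$ of length at least $|r|$ are the words $\varphi_r(w')r$, where $w'$ is a palindromic prefix of $w$. Let $w$ be a palindrome. Computing $p_c$ from this description, we see that the palindrome $\varphi_r((wc)^{(+)})r$ has the same length as $(\varphi_r(w)rc)^{(+)}$. So these two words are equal, and 3 follows by induction.
\end{proof}

\section{Cubic complexity and minimal subshifts}

This section is devoted to the following theorem.

\begin{thm}\label{rigid}
Let $\uu$ be a recurrent rich word whose subshift contains only countably many minimal subshifts. Then $\PP(n)=o(n^2)$ and $\CC(n)=o(n^3)$.
\end{thm}

We will show that, below a node which loses little mass, few branches ever reach a given factor $v$. A branch can acquire $v$ at a very small cost in mass after a long run of equal steps, so estimates for single steps do not suffice. Instead we prove that few nodes can be close to $v$ at the same time, and we iterate this over many scales.

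Throughout the section, ``$X$ contains $z$'' means that $z$ or $\overline z$ is a factor of $X$.

\subsection*{Separating factors}

Let $e$ be a non-palindromic factor. A factor $z$ is \emph{independent} of $e$ if neither of the two contains the other. A \emph{chain} is a sequence of factors $X_1,\dots,X_k$ together with \emph{links} $y_1,\dots,y_{k-1}$, where both $X_i$ and $X_{i+1}$ contain $y_i$. A chain contains a word if one of the $X_i$ does.

\begin{lem}\label{sides}
Let $z$ be independent of $e$. Given an occurrence of $z$ or $\overline z$, consider the first occurrence of $e$ or $\overline e$ which starts further to the right. Which of the two words it is depends only on $z$; we call this the \emph{side} of $z$.

Suppose that a chain contains two independent words with different sides, and that $e$ contains none of its links. Then the chain contains $e$.
\end{lem}

\begin{proof}
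Two consecutive occurrences of $z$ or $\overline z$ span a palindrome, in which $e$ and $\overline e$ occur equally often. By independence, these are exactly the occurrences of $e$ and $\overline e$ which start between the two starting positions. Since $e$ and $\overline e$ alternate, the first claim follows.

Suppose that the chain does not contain $e$. Then its links are independent of $e$. Take two independent words inside an occurrence of some $X_i$. An occurrence of $e$ or $\overline e$ starting between them would lie in $X_i$, so they have the same side. Passing along the links, we find that all independent words in the chain have the same side.
\end{proof}

\subsection*{Turns}

Call a step \emph{heavy} if its length is at least $\frac32p_c(r)$. Fix a node $\rho$, and let $T$ be the tree of nodes which arise from $\rho$ without heavy steps. Unless stated otherwise, all nodes below are in $T$. The \emph{loss} at $r$ is
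\[
\lambda(r)=m(r)-\sum_{r*c\in T}m(r*c)\ \ge0 .
\]

A step which repeats the letter of the preceding step is exact. Indeed, let it start at $r=z*c$. Then $p_c(z)>\frac23p_c(r)$, so by Lemma~\ref{step} any other step would be heavy.

A \emph{turn} is a node whose last two steps have different letters. We only consider nodes which satisfy \eqref{eq:size} and are preceded by at least three turns in $T$.

Let $r$ be a turn with last letter $c$, and put $p=p_c(r)$ and $q=p_{1-c}(r)$. By \eqref{eq:weights}, $q-p$ is the length of the last step but one, and $p\le q\le2p$. The next turn $r'$ on a branch arises by $k\ge0$ exact steps with letter $c$, followed by a step with letter $1-c$ and of length
\begin{equation}\label{eq:d}
q+kp\le d<\tfrac32(q+kp).
\end{equation}
We call $k$ the \emph{digit} of $r'$. The two numbers $p_0(r'),p_1(r')$ are $d$ and $d+p$ in some order. Hence
\begin{equation}\label{eq:turn}
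\begin{gathered}
\frac4{h(r)^2}\le m(r)\le\frac5{h(r)^2},\qquad m(r*c^K)\le\frac{2m(r)}K,\\
\tfrac32h(r)\le h(r')\le3(k+1)h(r).
\end{gathered}
\end{equation}
Any single step in $T$ multiplies the size by less than $3$.

\begin{de}
Let $K\ge2$. A turn $r$ is \emph{$K$-regular} if the following holds for every word $\omega$ made of at most three runs of equal letters, each of length at most $2K$: the node $r*\omega$ exists in $T$, and all steps from $r$ to it are exact.
\end{de}

\begin{lem}\label{regular}
Let $r$ be a turn with digit at most $K$ which is not $K$-regular. Then there is a node $y=r*\omega$, where $\omega$ has at most three runs, such that $h(y)\le K^Ch(r)$ and $\lambda(y)\ge K^{-C}m(r)$. Each node $y$ arises in this way from at most four turns.
\end{lem}

\begin{proof}
Consider a first step which is missing or not exact, say from $y$ with letter $c$. The steps from $r$ to $y$ are exact, so $h(y)\le K^Ch(r)$ by \eqref{eq:turn}. An exact child would have mass $1/(p_c(y)h(y))\ge K^{-C}m(r)$. If the step is missing, all this mass is lost.

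Otherwise the step has length $d\ge p_c(y)+p_c(z)$, where $z$ is the last ancestor of $y$ at which the letter $c$ was used. Let $p,q$ be as above for the turn $r$. There are three cases.
\begin{itemize}
\item If $z$ is $r$ or lies below $r$, then $p_c(z)\ge p$.
\item If $z$ is the parent of $r$, then $p_c(z)>\frac23p$.
\item If $z$ is the grandparent of $r$, then $p_c(z)>\frac23(q-p)$. Moreover $p<\frac32(K+2)(q-p)$, by \eqref{eq:d} applied to the preceding turn.
\end{itemize}
In all cases $p_c(z)\ge K^{-C}h(r)$. So a fraction at least $1-p_c(y)/d\ge K^{-C}$ of the mass of the exact child is lost.

The last claim holds because at most three turns follow $r$ on the path to $y$.
\end{proof}

\subsection*{Few nodes are close to a given factor}

For a node $t$ put $e_t=0t1$.

\begin{lem}\label{corridor}
Let $K\ge2$, let $r$ be a turn, let $v$ be a factor with $|v|\le|r|$, and let $D\ge h(r)$. Let $S$ be a set of pairwise incomparable turns below $r$. Suppose that each $t\in S$ has the following properties.
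\begin{enumerate}
\item[1.] There is a turn strictly between $r$ and $t$. All turns from $r$ to $t$ are $K$-regular, and those after $r$ have digits smaller than $K$.
\item[2.] The word $t$ does not contain $v$, but some factor $W_t$ of length at most $D$ contains both $v$ and $e_t$.
\end{enumerate}
Then $\#S\le8D/h(r)$.
\end{lem}

\begin{proof}
We may assume that $S$ is not empty. Write $t=r*\omega_t$. All steps from $r$ to $t$ are exact. The word $\omega_t$ uses both letters, and its runs have length at most $K$.

Put $j=K+2$. Let $y$ be a proper ancestor of $t$ which is equal to $r$ or lies below it. By regularity, the nodes $y*01^j$ and $y*10^j$ exist and arise by exact steps. Since $\Pal(01^j)=(01)^j0$ and $\Pal(10^j)=(10)^j1$, the words
\begin{equation}\label{eq:witness}
\langle0(01)^j\rangle_y\quad\text{and}\quad\langle1(10)^j\rangle_y
\end{equation}
are factors of $\uu$. Put $g_y=\langle(01)^j\rangle_y$. We call $e_t$ and these words $g_y$ the \emph{separators} of $t$. By regularity of $r$, the words $z_0=\langle0^{K+2}\rangle_r$ and $z_1=\langle1^{K+2}\rangle_r$ are factors as well.

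\emph{Claim 1. Suppose that a chain contains $z_0$ and $z_1$, and that no separator of $t$ contains any of its links. Then the chain contains $e_t$.}

We show by induction along the path from $r$ to $t$ that the chain contains $0s0$ and $1s1$ for each node $s$ of this path. By symmetry it suffices to consider $1s1$.

If $s=r*1^i$, then $1s1$ is a factor of $z_1$. Otherwise $s=y*01^i$, where $i\le K$ and $y$ is an earlier node of the path. By induction, the chain contains $0y0=\langle00\rangle_y$ and $1y1=\langle11\rangle_y$. Both words are independent of $g_y$ by Lemma~\ref{coding}. The factors \eqref{eq:witness} show that the first is followed by $g_y$ and the second by $\overline{g_y}$, so their sides differ. By Lemma~\ref{sides}, the chain contains $g_y$. Since $i\le j-2$, the word $g_y$ contains $\langle(10)^{i+1}1\rangle_y=1s1$. This completes the induction.

Finally, by Lemma~\ref{ret}, the letters around successive occurrences of $t$ trace a walk in the forest of Lemma~\ref{forest}. A walk starting at $0$ first crosses the edge $\{0,1\}$ from $0$ to $1$, and a walk starting at $1$ first crosses it from $1$ to $0$. So $0t0$ and $1t1$ have different sides with respect to $e_t$. Lemma~\ref{sides} now proves the claim.

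\emph{Claim 2. No separator of $t$ contains $v$, or contains $e_{t'}$ with $t'\in S\setminus\{t\}$.}

The word $t$ contains $(r0)^{(+)}$ and $(r1)^{(+)}$, but not $v$. By Lemma~\ref{coding}, no word $\varphi_r(w)r$ contains $v$. Every separator is a factor of such a word.

For the second assertion we use Lemma~\ref{coding} to remove $\langle\cdot\rangle_r$, and then apply \eqref{eq:sturm}. The word $e_t$ comes from a word which lies in $\mathcal S_\Delta$ for every $\Delta$ with prefix $\omega_t$. If $y=r*\omega$, then $g_y$ comes from a word which lies in $\mathcal S_\Delta$ for every $\Delta$ with prefix $\omega01^j$ or $\omega10^j$. If one of these separators contained $e_{t'}$, then $\omega_{t'}$ would be a prefix of all the corresponding sequences $\Delta$. It would then be a prefix of $\omega_t$, which is excluded. This proves the claim.

Take a factor $X$ which begins with $z_0$ and ends with $z_1$. By Claim 1, it contains all the words $e_t$ with $t\in S$. Let $X'$ be the shortest prefix of $X$ which contains one of them, say $e_{t'}$. Let $X''$ be the shortest suffix of $X$ which contains one of them, say $e_{t''}$. Neither $z_0$ nor $z_1$ contains any $e_t$, so $X'$ begins with $z_0$ and $X''$ ends with $z_1$. By Claim 2, $X'$ contains no $e_t$ other than $e_{t'}$, and $X''$ contains none other than $e_{t''}$.

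Apply Claim 1 to the chain
\[
X',\ W_{t'},\ W_{t''},\ X''\qquad\text{with links}\qquad e_{t'},\ v,\ e_{t''}.
\]
It shows that every $e_t$ with $t\in S$ is contained in $W_{t'}$ or in $W_{t''}$.

By Claim 2, occurrences belonging to different $t$ start at different positions. Each of them has, after its first letter, an occurrence of $r$ followed by $0$ or $1$. By Lemma~\ref{step}, two such occurrences of $r$ are at least $\min_cp_c(r)\ge h(r)/3$ apart. Hence $\#S\le2(3D/h(r)+1)\le8D/h(r)$.
\end{proof}

Now fix a node $y_0$ and a factor $v$. For $\sigma>h(y_0)$, let $A(\sigma)$ be the set of descendants of $y_0$ of size at least $\sigma$ whose parent has size less than $\sigma$. Their sizes are less than $3\sigma$.

A node is \emph{$D$-close} if it does not contain $v$, but some factor of length at most $D$ contains both the node and $v$. The ancestors of a $D$-close node are $D$-close. Let $a(D,\sigma)$ be the total mass of the $D$-close nodes in $A(\sigma)$. Let $\Lambda(\sigma,\sigma')$ be the total loss at the descendants of $y_0$ whose sizes lie in $[\sigma,\sigma']$.

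\begin{lem}\label{window}
There are absolute constants $B_0$ and $C_0$ with the following property. If $B\ge B_0$ and $D/B^5>\max(h(y_0),3|v|)$, then
\[
a(D,D/B)\le\frac{C_0}{\log B}\,a(D,D/B^5)+(\log B)^{C_0}\Lambda(D/B^5,D).
\]
\end{lem}

\begin{proof}
Put $\sigma=D/B$, $\sigma'=D/B^5$ and $K=\lceil(\log B)^2\rceil$. Each $D$-close node $s\in A(\sigma)$ has a $D$-close ancestor $y\in A(\sigma')$. Let $r_0,r_1,\dots$ be the turns after $y$ on the path to $s$. We assign $s$ to the first of the following four cases which applies, and bound the total mass in each case.

\emph{Case 1: no turn after $y$ has appeared when the path reaches $A(B\sigma')$.} All steps up to that point repeat the last letter $c$ of $y$, so they are exact. They lead to a single node, of mass at most
\[
\frac1{p_c(y)(B\sigma'-3\sigma')}\le\frac{3m(y)}{B-3}.
\]

\emph{Case 2: some $r_i$ is followed on the path by $K$ repetitions of its last letter.} By \eqref{eq:turn}, only indices $i\le C\log B$ can occur. For each $i$, the turns $r_i$ below $y$ have total mass at most $m(y)$. So this case has mass at most $Cm(y)(\log B)/K$ below $y$.

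In the remaining cases $h(r_0)\le3B\sigma'$, and the turns $r_1,r_2,\dots$ have digits smaller than $K$. Put $r=r_1$, so that $h(r)\le9KB\sigma'$. Let $t$ be the first turn on the path with $h(t)\ge\sigma/(3K)^3$. By \eqref{eq:turn}, for large $B$, the turn $t$ exists and comes after $r_2$. Moreover, the path contains two further turns after $t$, both of size less than $\sigma$.

\emph{Case 3: one of the turns from $r$ to $t$ is not $K$-regular.} By Lemma~\ref{regular}, the total mass of these turns, over all $y$, is at most $K^C\Lambda(\sigma',K^C\sigma)$. For large $B$ this is at most $K^C\Lambda(\sigma',D)$.

\emph{Case 4: all turns from $r$ to $t$ are $K$-regular.} The steps from $t$ to the second turn after it are exact and use both letters. Hence $s$ contains $e_t$. For a given $r$, the turns $t$ which arise in this case therefore satisfy the hypotheses of Lemma~\ref{corridor}; note that $|r|\ge\sigma'/3>|v|$. Their total mass is at most
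\[
\frac{8D}{h(r)}\cdot\frac{5(3K)^6}{\sigma^2}\le CK^6\,\frac{D\,h(r)}{\sigma^2}\,m(r)\le\frac{CK^7}{B^2}\,m(r).
\]
The turns $r$ below $y$ have total mass at most $m(y)$.

For large $B$, Cases 1, 2 and 4 together contribute at most $Cm(y)/\log B$ below each $y$. Summing over $y$ and adding Case 3 gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
By Proposition~\ref{count}, it suffices to show that $M_k\to0$. Suppose that this fails for some pair of letters.

\emph{A measure on branches.} In the full tree of nodes, let $[r]$ be the set of infinite branches through $r$. Let $\nu([r])$ be the limit, as $k\to\infty$, of the total mass of the descendants of $r$ of depth $k$. This defines a non-zero finite measure $\nu$ with $\nu([r])\le m(r)$. It has no atoms, because the mass tends to $0$ along every branch. Along a random branch, $m(r)/\nu([r])$ is a supermartingale which is at least $1$ and whose normalized expectation tends to $1$. So this ratio tends to $1$ almost everywhere.

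The nodes of an infinite branch converge to a word in the subshift of $\uu$. This word contains all factors of some minimal subshift. There are only countably many of these. Hence there is one, say $Y$, such that the branches containing all factors of $Y$ form a set of positive measure.

A heavy step to a node $s$ loses mass at least $m(s)/2$. So the nodes reached by heavy steps have finite total mass, and almost every branch has only finitely many heavy steps. We can thus choose $\rho$ so that the set $E$ of branches of $T$ containing all factors of $Y$ has positive measure.

\emph{A node with small loss.} Let $H$ be large, and let $\varepsilon>0$ be small in terms of $H$. Almost every branch has infinitely many turns, since $\nu$ has no atoms. By martingale convergence, there are arbitrarily deep turns $x'$ with
\[
\nu(E\cap[x'])\ge(1-\varepsilon/3)m(x').
\]
The child of $x'$ with the opposite letter would carry at least a third of $m(x')$ if it were exact. So this child $x$ exists in $T$, it is a turn with digit $0$, and
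\begin{equation}\label{eq:x}
\nu(E\cap[x])\ge(1-\varepsilon)m(x).
\end{equation}
In particular, the total loss at $x$ and below it is at most $\varepsilon m(x)$.

The turns below $x$ of size at most $Hh(x)$ have digits at most $3H$ and masses at least $\frac45H^{-2}m(x)$. If $\varepsilon$ is small enough, Lemma~\ref{regular} shows that these turns, and $x$ itself, are $3H$-regular. Thus, starting from $x$, every node of size at most $Hh(x)$ has two exact children.

\emph{The factor $v$.} We distinguish two cases.
\begin{itemize}
\item If $0x0$ is a factor of $Y$, put $v=0x0$ and $y_0=x*1$.
\item Otherwise, let $v$ be any factor of $Y$ of length $7h(x)$, and put $y_0=x*00$.
\end{itemize}
In both cases, no node obtained from $y_0$ by exact steps contains $v$. In the first case, this holds because $\Pal(1\omega)$ avoids $00$. In the second case, every factor of length $4$ of $\Pal(00\omega)$ contains $00$. So every factor of length $7h(x)$ of such a node contains $0x0$, whereas $v$ does not.

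In both cases we have $|v|\le7h(x)$, $h(y_0)\le3h(x)$ and $m(y_0)\ge m(x)/5$. By \eqref{eq:x},
\begin{equation}\label{eq:lower}
\nu(E\cap[y_0])\ge(\tfrac15-\varepsilon)m(x).
\end{equation}

\emph{The branches which reach $v$.} Enlarge $B_0$ so that $B_0\ge12$ and $\log B_0\ge C_0$. Take a branch in $E\cap[y_0]$, and let $s$ be its first node containing $v$. Then $h(s)>Hh(x)$. Let $D$ be the least power of $2$ with $D\ge|s|$. By \eqref{eq:size}, we have $D>Hh(x)/3$, and the parent of $s$ has size more than $D/12$. So the branch passes through a $D$-close node of $A(D/B_0)$. Hence
\begin{equation}\label{eq:upper}
\nu(E\cap[y_0])\le\sum_Da(D,D/B_0),
\end{equation}
where $D$ runs over the powers of $2$ greater than $Hh(x)/3$.

Put $B_j=B_0^{5^j}$ and $\theta_j=5^{-j(j-1)/2}$. Let $J(D)$ be the largest $j$ such that $D/B_j>21h(x)$. It exists when $H$ is large. Since $C_0/\log B_j\le5^{-j}$, repeated use of Lemma~\ref{window} gives
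\[
a(D,D/B_0)\le\theta_{J(D)}m(x)+\sum_{j<J(D)}\theta_j(\log B_j)^{C_0}\Lambda(D/B_{j+1},D).
\]

Now sum over $D$. A given node contributes to $\Lambda(D/B_{j+1},D)$ for at most $1+\log_2B_{j+1}$ values of $D$. The same bound holds for the number of $D$ with $J(D)=j$. The series
\[
\sum_j\theta_j(\log B_j)^{C_0}(1+\log_2B_{j+1})
\]
converges to an absolute constant $C_1$. Also, the least value of $J(D)$ tends to infinity with $H$, independently of $x$. So the right-hand side of \eqref{eq:upper} is at most $(\delta(H)+C_1\varepsilon)m(x)$, where $\delta(H)\to0$ as $H\to\infty$.

Choosing first $H$ and then $\varepsilon$, we obtain a contradiction with \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
By Proposition~\ref{BPSthm}, the word is $\varphi(\vv)$, where $\vv$ is uniformly recurrent and rich and $\varphi$ is non-erasing. Theorem~\ref{rigid} applies to $\vv$. Hence
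\[
\CC(n)\le\max_d|\varphi(d)|\cdot\CC_{\vv}(n)=o(n^3).
\]
An aperiodic word satisfies $\PP(n)\le\frac{16}n\,\CC(n+\lfloor n/4\rfloor)$ by \cite{ABCD}, and a periodic word has bounded $\PP$. So $\PP(n)=o(n^2)$.
\end{proof}

\section{Rich words with prescribed complexity}

We now prove the second part of Theorem~\ref{main}. The construction has two ingredients: finite rich palindromes with a prescribed complexity profile, and morphisms which nest them.

\subsection*{Finite palindromes}

Following \cite{Ga}, call a binary rich word \emph{admissible} if it uses both letters, begins with a longest run of zeros and ends with a longest run of ones. Define morphisms
\[
\theta_0:\ 0\mapsto0,\ 1\mapsto01,\qquad\qquad\theta_1:\ 0\mapsto01,\ 1\mapsto1 .
\]
Let $x$ and $y$ be admissible. By \cite[Lemmas 2 and 3]{Ga}, the words $\theta_0(x)0$ and $1\theta_1(y)$ are rich, and $\theta_0(x)\theta_1(y)$ is admissible. In particular $\theta_0(x)$ and $\theta_1(y)$ are rich, and inspection of their runs shows that they are admissible too.

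Put $\theta_{\omega c}=\theta_\omega\circ\theta_c$. It is classical that $\theta_\omega(01)=0\Pal(\omega)1$, and that $\theta_\omega$ is conjugate to the standard morphism $\varphi_{\Pal(\omega)}$ \cite{BLRS,Lo}.

\begin{lem}\label{finite}
Let $N\ge1$ and $R\ge2$ be integers. Let $\tau\ge1$ be a non-decreasing function such that $\tau(t)/t^2$ is non-increasing. Then there is a binary rich palindrome $Q$ with the following properties.
\begin{enumerate}
\item[1.] It begins with a longest run of zeros, and this run has length at least $N+2$.
\item[2.] For every $t\ge1$, it has at most $Ct\tau(t)$ factors of length $t$.
\item[3.] For $1\le t<R$, the left special factors of $Q$ of length at least $R-1$ have at least $C^{-1}\min(t^2,\tau(t))$ distinct prefixes of length $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $\omega\in\{0,1\}^*$ the label $(|\theta_\omega(0)|,|\theta_\omega(1)|)$ and the size $|\theta_\omega(01)|$. The root has label $(1,1)$, and the children of $(p,q)$ have labels $(p,p+q)$ and $(p+q,q)$.

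We grow a finite subtree from the root, processing its leaves in order of increasing size. A leaf of size $s\le R$ receives two children if the number of leaves then remains at most $\tau(s)$. Otherwise it receives one child. Leaves of size greater than $R$ are not processed. For $t\le R$, let $F(t)$ be the number of leaves after all sizes up to $t$ have been processed. We claim that
\begin{equation}\label{eq:F}
C^{-1}\min(t^2,\tau(t))\le F(t)\le\tau(t).
\end{equation}

The upper bound is clear. If every vertex of size at most $t$ has two children, then $F(t)$ exceeds the number of coprime pairs with sum at most $t$. So $F(t)\ge t^2/C$.

Otherwise, let $s\le t$ be the largest size of a vertex with one child. Then $F(s)\ge\max(1,\tau(s)-1)\ge\tau(s)/2$. Each leaf at that stage has a label $(p,q)$ with $p,q\le s$, and it branches fully up to size $t$. Its subtree has a branching vertex for each coprime pair $(i,j)$ with $(i+j)s\le t$. So it contributes at least $(t/s)^2/C$ leaves. Thus $F(t)\ge\tau(s)(t/s)^2/C\ge\tau(t)/C$, which proves \eqref{eq:F}.

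Put $W_\omega=01$ at each leaf of the final tree. At an inner vertex put $W_\omega=\theta_0(W_{\omega0})\theta_1(W_{\omega1})$, omitting the factor of a missing child. The word $W$ at the root is admissible. Prolonging its first run creates one new palindrome per letter, so $0^{N+2}W$ is rich. Put
\[
Q=(0^{N+2}W)^{(+)} .
\]
This is a rich palindrome with property 1.

For $t\le R$, the word $W$ is a concatenation of $F(t)$ blocks $\theta_\omega(W_\omega)$ with $|\Pal(\omega)|+1\ge t$. By conjugacy and part 4 of Lemma~\ref{coding}, each factor of length $t$ of such a block lies in one of the two Sturmian factors $\Pal(\omega0)$ and $\Pal(\omega1)$. At most $t$ further factors cross each boundary between blocks. So $W$ has at most $(3t+2)F(t)$ factors of length $t$. For $t>R$, use $|W|\le2RF(R)\le2t\tau(t)$. Passing from $W$ to $Q$ adds the reversals and at most $Ct$ other factors. This proves property 2.

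For each leaf $\omega$, the palindrome $Q$ contains $0\Pal(\omega)1$ and its reversal. Hence $\Pal(\omega)$ is left special, and its length is at least $R-1$. Two leaves which separate at a vertex of size at most $t$ give different prefixes of length $t$. Property 3 now follows from \eqref{eq:F}.
\end{proof}

\subsection*{Nesting}

Let $N\ge1$. Let $Q$ be a rich palindrome over $\{a,b\}$ which begins with a longest run $a^J$ of the letter $a$, where $J\ge N+2$. Define a morphism on $\{a,b,c\}^*$ by
\begin{equation}\label{eq:psi}
\psi(b)=ca^N,\qquad\psi(a)=ca^{N+1},\qquad\psi(c)=cQ .
\end{equation}
It is of class $P_{ret}$, with palindrome $c$. We call $a^N$, $a^{N+1}$ and $Q$ the \emph{bodies} of $b$, $a$ and $c$.

Morphisms of class $P_{ret}$ need not preserve richness \cite[Section 5]{BPS}, so we propagate a stronger property. Call an occurrence of a palindrome \emph{upper} if both adjacent letters belong to $\{a,c\}$. The palindrome may be empty. A two-sided periodic word is \emph{ordered} if it is rich and any two consecutive upper occurrences of a palindrome span a palindrome.

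\begin{lem}\label{ordered}
If $\vv$ is ordered, then so is $\psi(\vv)$.
\end{lem}

\begin{proof}
We first show that every complete return word of a non-empty palindrome $p$ in $\psi(\vv)$ is a palindrome.

Suppose that $p$ contains $c$. Then $p=\overline x\,\psi(w)c\,x$, where $w$ is a palindrome and $x$ is a prefix of a body. The occurrences of $p$ correspond to those occurrences of $w$ in $\vv$ for which the bodies of both adjacent letters begin with $x$. The set of letters with such a body is $\{a,b,c\}$, $\{a,c\}$ or $\{c\}$. In each case, two consecutive occurrences of this kind span a palindrome $f$. This follows, respectively, from richness applied to $w$, from the property of upper occurrences, and from richness applied to $cwc$. The complete return word is $\overline x\,\psi(f)c\,x$, which is a palindrome.

Suppose that $p$ does not contain $c$. A return inside one body is a palindrome, because the bodies are rich. Any other return has the form $\overline x\,\psi(f)c\,x$, with one of the following three possibilities.
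\begin{itemize}
\item We have $x=p=a^i$ with $i\le N$, and $f$ is empty.
\item We have $x=p=a^{N+1}$, and $f$ is a power of $b$.
\item The word $x$ is the shortest prefix of $Q$ ending with $p$, and $cfc$ is a complete return word of $c$ in $\vv$.
\end{itemize}
In each case the return word is a palindrome. Hence $\psi(\vv)$ is rich.

Now consider the upper occurrences of a palindrome $w$ in $\psi(\vv)$. Unless $w$ can be preceded by all three letters, the required property follows from richness applied to $w$, $awa$ or $cwc$. So assume that $aw$, $bw$ and $cw$ all occur. Then $Q$ contains $b$.

We claim that $w$ is a power of $a$. Otherwise $w$ begins with $a^ib$ or $a^ic$ for some $i\ge0$. In the first case, the factor $cw$ forces $i=J$, and then $aw$ cannot occur. In the second case, $cw$ forces $i\in\{N,N+1\}$, and then $bw$ cannot occur. Thus $w=a^i$, and $i<J$.

If two consecutive upper occurrences are consecutive occurrences of $w$, they span a palindrome by richness. Otherwise an occurrence adjacent to $b$ lies between them. This occurrence is inside a body $Q$. The first and last occurrences of $w$ in that body are upper, so both given occurrences lie in it. The upper occurrences of $w$ in $cQc$ correspond to the occurrences of $a^{i+2}$ in $aQa$. The word $aQa$ is rich, since it contains the new palindromes $a^{J+1}$ and $aQa$. So the two occurrences span a palindrome.
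\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Normalize $f(1)=1$ and put $g(n)=f(n)/n$. Then $g$ is non-decreasing, $g\ge1$, and $g(n)/n^2$ is non-increasing and tends to $0$. In particular $g(kn)\le k^2g(n)$.

\emph{The construction.} We choose morphisms $\psi_k$ of the form \eqref{eq:psi}, with parameters $N_k$ and $Q_k$. Put $\Psi_k=\psi_0\circ\dots\circ\psi_{k-1}$, where $\Psi_0$ is the identity. Let $\alpha_k,\beta_k,\gamma_k$ be the lengths of the images of $a,b,c$ under $\Psi_k$.

Take $N_k=2^k\gamma_k$ for all $k$, and $Q_0=aaa$. Then
\[
\beta_k\le\alpha_k\le2\beta_k,\qquad\alpha_k\le\gamma_k,\qquad\alpha_{k+1}=\gamma_k+(N_k+1)\alpha_k .
\]
For $k\ge1$, let $n_k\ge5\alpha_k$ be the least integer such that $g(n)\le(n/\alpha_k)^2$ for all $n\ge n_k$.

The number $\alpha_{k+1}$, and hence $n_{k+1}$, does not depend on $Q_k$. For $k\ge1$ we may therefore take for $Q_k$ the palindrome of Lemma~\ref{finite} with
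\[
N=N_k,\qquad R=n_{k+1}+1,\qquad\tau(t)=g(\alpha_kt),
\]
writing $a,b$ for $0,1$. Put $\uu=\lim_k\Psi_k(c)$. It is a word over the two letters $a$ and $c$.

\emph{Richness, recurrence and frequencies.} The constant two-sided word $\cdots ccc\cdots$ is ordered. By Lemma~\ref{ordered}, each $\Psi_k(c)$ is rich, and so is $\uu$.

The word $\uu$ is a concatenation of the three words $\Psi_{k+1}(d)$, all of which begin with $\Psi_k(c)$. Hence $\uu$ is uniformly recurrent.

Apart from a fraction at most $2^{-k}$ of their length, $\Psi_{k+1}(a)$ and $\Psi_{k+1}(b)$ consist of copies of $\Psi_k(a)$. In the same sense, $\Psi_{k+1}(c)$ consists of copies of $\Psi_k(a)$ and $\Psi_k(b)$. Also $\sum_k1/\beta_k<\infty$. So the frequencies of any given word in the three words $\Psi_k(d)$ converge to a common limit. This gives uniform factor frequencies.

\emph{The lower bound.} Let $k\ge1$ and $n_k\le n\le n_{k+1}$. By Proposition~\ref{BPSthm}, $\Psi_k$ is of class $P_{ret}$. Its palindrome $\pi$ has length $\gamma_0+\dots+\gamma_{k-1}\le2\alpha_k$.

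Neither of the words $\Psi_k(a)\pi$ and $\Psi_k(b)\pi$ is a suffix of the other. Let $z$ be their longest common suffix, so that $|z|\le3\alpha_k$. If $w$ is left special in $Q_k$, then
\[
z\,\pi^{-1}\Psi_k(w)\pi
\]
is left special in $\uu$. If $|w|\ge R-1$, this word has length at least $n$. The occurrences of $\pi$ mark the images of the letters. So the prefix of length $n$ of this word determines the first $t=\lfloor n/\alpha_k\rfloor-3$ letters of $w$.

We have $t\ge n/(5\alpha_k)$. By Lemma~\ref{finite} and the choice of $n_k$, the number of left special factors of $\uu$ of length $n$ is therefore at least
\[
C^{-1}\min\bigl((n/\alpha_k)^2,g(n)\bigr)=g(n)/C .
\]
Thus $\CC(n+1)-\CC(n)\ge g(n)/C$ for all $n\ge n_1$. Summing over $[n/2,n)$ gives $\CC(n)\ge f(n)/C$ for large $n$.

\emph{The upper bound.} If $j\ge1$ and $n>\alpha_j$, then $\Psi_j(Q_j)$ has at most $Cng(n)$ factors of length $n$. Indeed, put $t=\lceil n/\beta_j\rceil+1\le4n/\alpha_j$. Apart from at most $4n$ factors near the end, each one is determined by a factor of $Q_j$ of length $t$ and one of at most $\alpha_j$ offsets. Lemma~\ref{finite} now gives the bound.

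Let $k\ge2$ and $\alpha_k<n\le\alpha_{k+1}$. Cut $\uu$ into the blocks $\Psi_k(c)$ and the images under $\Psi_k$ of the three bodies of $\psi_k$. We count the factors of length $n$.
\begin{itemize}
\item Each $\Psi_{k+1}(d)$ has length at least $n/2$. So there are only $O(1)$ possibilities for the $n$ letters on both sides of a cut, and $O(n)$ factors cross a cut.
\item The images of the bodies $a^{N_k}$ and $a^{N_k+1}$ have period $\alpha_k$, so they contribute at most $\alpha_k<n$ factors.
\item The block $\Psi_k(Q_k)$ contributes at most $Cng(n)$ factors.
\item In $\Psi_k(c)=\Psi_{k-1}(c)\Psi_{k-1}(Q_{k-1})$, at most $\gamma_{k-1}<n$ factors start in the first part. At most $Cng(n)$ factors lie in the second part.
\end{itemize}
Hence $\CC(n)\le Cf(n)$ for large $n$.
\end{proof}

\section{Comments}

The two parts of Theorem~\ref{main} leave no room for a better general upper bound.

\begin{coro}
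Let $F$ be a positive function. There is a uniformly recurrent word with finite defect such that $\CC(n)\ge F(n)$ for all large $n$ if and only if $F(n)=o(n^3)$. In that case the word can be chosen binary and rich.
\end{coro}

\begin{proof}
Necessity is the first part of Theorem~\ref{main}. Conversely, put
\[
\delta(n)=\sup_{k\ge n}\sqrt{F(k)/k^3},\qquad f(n)=n\max_{k\le n}k^2\delta(k).
\]
Then $f$ satisfies the hypotheses of the second part of Theorem~\ref{main}, and $F(n)/f(n)\le\delta(n)\to0$.
\end{proof}

The exponent $3$ has a Sturmian origin. A tree in which all steps are present and exact generates all finite Sturmian words, and their number is cubic in the length \cite{Mi}. Theorem~\ref{rigid} shows that any recurrent rich word of this order of growth keeps one feature of that family: uncountably many minimal subshifts.

The results above do not settle the following questions.

\begin{description}
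\item[Question 1] Which functions are, up to constant factors, complexities of uniformly recurrent words with finite defect when the two monotonicity assumptions are dropped?
\item[Question 2] How fast must $\CC(n)/n^3$ tend to $0$ in terms of the recurrence function?
\item[Question 3] The number of binary rich words of length $n$ is $\exp(\Theta(n^{2/3}))$ by \cite{Ga}. Does its logarithm, divided by $n^{2/3}$, converge?
\end{description}

\end{document}
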